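\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\capn}[1]{\|#1\|_{\mathrm{cap}}}

\begin{document}

\title[Cap discrepancy of random point sets]{On the spherical cap discrepancy of random point sets: the necessity of Beck's logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the logarithm of the probability that $N$ independent points on the sphere have small cap discrepancy, in the whole range down to Beck's bound $N^{1/2-1/(2d)}\sqrt{\log N}$. At any smaller order the probability is superexponentially small. Consequently, the factor $\sqrt{\log N}$ is necessary for every random construction whose density is $e^{O(N)}$, and we obtain the exact order of the discrepancy of the spherical ensemble.
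\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of main results}}

\subsection{Introduction}
The uniformity of a finite subset of the sphere is usually measured by counting its points in caps. Fix $d\geq2$, and let $\s$ be the uniform probability measure on the unit sphere $S\subset\RR^{d+1}$. A cap is a set $C(c,t)=\{x\in S\mid x\cdot c\geq t\}$ with $c\in S$ and $t\in\RR$. For a finite signed measure $\nu$ on $S$ and for $\bx=(x_1,\dots,x_N)\in S^N$, we put
\[
\capn{\nu}=\sup_{c,t}|\nu(C(c,t))|,\qquad
\mu_{\bx}=\sum_{i=1}^N\delta_{x_i},\qquad
D(\bx)=\capn{\mu_{\bx}-N\s}.
\]
We assume $N\geq2$ throughout, and write $\PP_N=\s^{\otimes N}$ and
\[
B_N=N^{\frac12-\frac1{2d}}\sqrt{\log N}.
\]
All constants, implicit or not, depend only on $d$. Our starting point is the following classical result.

\begin{theorem*}[Beck in \cite{B1,B2}]
We have
\[
N^{\frac12-\frac1{2d}}\ll\inf_{\bx\in S^N}D(\bx)\ll B_N.
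\]
\end{theorem*}

Whether the factor $\sqrt{\log N}$ belongs to the true order is a long-standing problem; see \cite{BC,BG}. The lower bound is an estimate of a mean square. The upper bound comes from jittered sampling: one divides $S$ into $N$ cells of equal measure and diameter $\ll N^{-1/d}$, and takes a random point in each cell. The logarithm enters through a union bound over the caps.

Several other random constructions have been studied. Independent points have expected discrepancy of order $\sqrt N$; see Aistleitner, Brauchart, and Dick \cite{ABD} for $d=2$. Alishahi and Zamani \cite{AZ} proved that the spherical ensemble, a determinantal process on the two-dimensional sphere, satisfies $D\ll B_N$ with high probability. Beltr\'an, Marzo, and Ortega-Cerd\`a \cite{BMO} gave an upper bound for the harmonic ensemble. A mean square estimate cannot detect the factor which the union bound contributes to these results. Moreover, such a factor is sometimes superfluous: Matou\v{s}ek \cite{M} removed it in the discrepancy problem for half-spaces.

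Thus one may ask whether a better random model improves on $B_N$. More generally, one may ask how large the set of configurations with a given small discrepancy is. We answer the second question down to the level $B_N$, and the first for all models with density $e^{O(N)}$.

\subsection{Statement of main results}
Our first theorem shows that configurations which improve on Beck's upper bound occupy a superexponentially small part of $S^N$.

\begin{theorem}\label{thm1}
There exists a constant $C>0$ such that, for all $0<\theta\leq1$,
\[
\PP_N(D\leq\theta B_N)\leq\bigl(C\theta^{\frac d{d+1}}\bigr)^N.
\]
\end{theorem}

\begin{corollary}\label{cor1}
There exists a constant $c>0$ with the following property. Let $H\geq0$, and let $\bx$ be a random element of $S^N$ whose density with respect to $\PP_N$ is at most $e^{HN}$. Then
\[
D(\bx)>c\,e^{-(1+1/d)H}B_N
\]
with probability at least $1-e^{-N}$. This applies to the following processes, their points being listed in random order:
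\begin{itemize}
\item[(a)] jittered sampling for any partition into cells of equal measure, with $H=1$;
\item[(b)] any determinantal process with a projection kernel of rank $N$ and intensity $N\s$, such as the spherical and harmonic ensembles, with $H=1$;
\item[(c)] for $d=2$, the Coulomb gas with density proportional to $\prod_{i<j}|x_i-x_j|^\beta$, $\beta>0$, with $H=\max\{1,\beta/2\}$.
\end{itemize}
\end{corollary}

Together with the upper bound of \cite{AZ}, this shows that the discrepancy of the spherical ensemble is $\asymp N^{1/4}\sqrt{\log N}$ with probability tending to $1$.

The second theorem covers the range between $B_N$ and the typical size $\sqrt N$.

\begin{theorem}\label{thm2}
There exist positive constants $A$ and $\e_0$ such that, uniformly for $AB_N/\sqrt N\leq\e\leq\e_0$, we have
\[
-\log\PP_N\bigl(D\leq\e\sqrt N\bigr)\asymp\e^{-2d}\Bigl(\log\frac1\e\Bigr)^{d}.
\]
\end{theorem}

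At the lower end of this range, the right-hand side is $\asymp N$. Hence $B_N$ is exactly the order at which the probability passes from exponential to superexponential decay.

Let $G$ be the Brownian bridge indexed by caps, that is, the centered Gaussian process with covariance $\s(C\cap C')-\s(C)\s(C')$. Letting $N\to\infty$ solves the small ball problem for $G$.

\begin{corollary}\label{cor2}
As $\e\to0$, we have
\[
-\log\PP\Bigl(\sup_C|G(C)|\leq\e\Bigr)\asymp\e^{-2d}\Bigl(\log\frac1\e\Bigr)^{d}.
\]
\end{corollary}

For comparison, replacing the supremum by a mean square gives the lower bound $\e^{-2d}$, and the general estimate in terms of the entropy of the index set gives the upper bound $\e^{-2d-2}$. See \cite{LS} for these two methods.

\begin{rem}
We do not determine the order of $\inf_{\bx}D(\bx)$, and so we do not settle Beck's problem for individual point sets. What Theorem \ref{thm1} shows is that a random construction which attains $\theta B_N$ with probability at least $1/2$, for a small $\theta$, has a density whose supremum is at least $\theta^{-cN}$.
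\end{rem}

\subsection{Outline of the paper}
Section \ref{sec2} contains the main step, a bound for the number of essentially different measures of small cap norm. We deduce Theorem \ref{thm1} and Corollary \ref{cor1} from it in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} provide the remaining tools for the upper and the lower bound of the probability in Theorem \ref{thm2}, respectively. That theorem and Corollary \ref{cor2} are proved in Section \ref{sec6}.

\subsection{Some remarks}
\begin{itemize}
\item[(i)] In Section \ref{sec2} we replace a Gaussian field $X$ on the space of caps by a linear combination $Y$ of the densities of its exponential tilts. The mean of $|Y|$ is smaller than that of $|X|$ by the square root of a logarithm. Nevertheless, $X$ and $Y$ have nearly the same integral against any smoothed discrepancy function, because the caps depend on $d+1$ parameters while the sphere has dimension $d$.
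\item[(ii)] Exponential tilting is Cram\'er's device from the theory of large deviations. The second moment computation for Gaussian exponentials is the familiar one from Kahane's multiplicative chaos \cite{K}. Lemma \ref{lemRadon} is a form of Radon's inversion formula.
\item[(iii)] The connection between metric entropy and small ball probabilities is due to Kuelbs and Li \cite{KL}. A classical instance in which the supremum norm produces an additional logarithm is Talagrand's theorem on the two-parameter Brownian sheet \cite{T}. The construction in Section \ref{sec5} is a multiscale variant of Beck's jittered sampling.
\end{itemize}

\section{\textbf{An entropy estimate for measures of small cap norm}}\label{sec2}

Fix a smooth radial function $h\geq0$ on $\RR^{d+1}$, supported in the unit ball, with $\int h=1$ and $h(0)>0$. Put $k=h*h*h$. For $0<\delta\leq1/2$ and $x,y\in S$, define
\[
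k_x(y)=k\Bigl(\frac{x-y}{\delta}\Bigr),\qquad K\nu(y)=\int_Sk_x(y)\,d\nu(x).
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\s)$. The function $k_x$ is nonnegative and uniformly bounded, and it vanishes for $|x-y|>3\delta$. Since $k(0)>0$, we have
\begin{equation}\label{eqk}
\int_Sk_x\,d\s\asymp\delta^d,\qquad\kappa:=\|k_x\|_2^2\asymp\delta^d,
\end{equation}
and both quantities are independent of $x$.

\begin{proposition}\label{propKey}
There exists $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $\Delta,r>0$. Let $\nu_1,\dots,\nu_M$ be finite signed measures on $S$ such that $\capn{\nu_i}\leq\Delta$ for all $i$, and $\|K\nu_i-K\nu_j\|_2\geq r$ for $i\neq j$. Then
\[
\log M\ll\frac{\Delta^2}{r^2\,\delta\log(1/\delta)}.
\]
\end{proposition}

\subsection{\textbf{Preliminaries for Proposition \ref{propKey}}}
Let $\psi(s)=\int_{\RR^d}h(s,y)\,dy$. This is a smooth even probability density supported in $[-1,1]$. With the convention $\widehat f(\xi)=\int f(s)e^{-2\pi is\xi}\,ds$, define $\varphi$ by
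\[
\widehat\varphi(\xi)=\tfrac12|S|\,|\xi|^d\,\widehat\psi(\xi),
\]
where $|S|$ is the surface area of $S$. The function $\varphi$ is real, even, and smooth. Since $d\geq2$, the functions $\widehat\varphi(\xi)$ and $\xi\widehat\varphi(\xi)$ are of class $C^2$, and they are integrable together with their first two derivatives. Hence $\varphi(s),\varphi'(s)\ll(1+|s|)^{-2}$.

Let $\Omega=S\times[-2,2]$, with the measure $d\omega=d\s(c)\,dt$. For $\omega=(c,t)\in\Omega$ and a function $f$ on $\RR$, put
\[
f_\omega(z)=f\Bigl(\frac{z\cdot c-t}{\delta}\Bigr)\qquad(z\in\RR^{d+1}).
\]
We abbreviate $\int g\,d\nu$ to $\nu(g)$. Writing $f(s)=\int_{-\infty}^sf'$, we see that
\begin{equation}\label{eqBV}
|\nu(f_\omega)|\leq\|f'\|_{L^1(\RR)}\capn{\nu}\ll\capn{\nu}
\qquad\text{for }f\in\{\psi,\varphi,\varphi*\psi\}.
\end{equation}
We shall repeatedly use the following fact. Under $\s$, the variable $x\cdot c$ has the density $\gamma(1-u^2)^{(d-2)/2}$ on $(-1,1)$, where $\gamma$ is a constant. In particular, this density is bounded.

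\begin{lemma}\label{lemRadon}
For $x,y\in S$, we have
\begin{align*}
\int_\Omega\varphi_\omega(x)\psi_\omega(y)\,d\omega&=\delta\,(h*h)\Bigl(\frac{x-y}\delta\Bigr),\\
\int_\Omega(\varphi*\psi)_\omega(x)\psi_\omega(y)\,d\omega&=\delta\,k_x(y).
\end{align*}
\end{lemma}

\begin{proof}
Since $\psi_\omega(y)$ would vanish for $|t|>2$, we may integrate over all real $t$. For $f=\varphi$ or $f=\varphi*\psi$, the left-hand side is then
\[
\delta\int_S(f*\psi)(z\cdot c)\,d\s(c),\qquad z=\frac{x-y}{\delta}.
\]
On the other hand, $\widehat h(sc)=\widehat\psi(s)$ for $s\in\RR$ and $c\in S$. Fourier inversion in polar coordinates shows that the $j$-fold convolution of $h$ satisfies
\[
h^{*j}(z)=\int_S\int_\RR\tfrac12|S|\,|s|^d\,\widehat\psi(s)^je^{2\pi isz\cdot c}\,ds\,d\s(c)
=\int_S(\varphi*\psi^{*(j-1)})(z\cdot c)\,d\s(c).
\]
The cases $j=2$ and $j=3$ give the lemma.
\end{proof}

For $\omega,\omega'\in\Omega$, put
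\[
\rho(\omega,\omega')=\frac1\delta\int_S\psi_\omega\psi_{\omega'}\,d\s.
\]

\begin{lemma}\label{lemOverlap}
We have $0\leq\rho\leq C_0$ with a constant $C_0\geq1$, and
\[
\int_\Omega\int_\Omega\rho(\omega,\omega')^{2d}\,d\omega\,d\omega'\ll\delta^{d+\frac12}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\psi$ is bounded and the support of $\psi_\omega$ in $S$ has measure $\ll\delta$.

Let $\omega=(c,t)$ and $\omega'=(c',t')$, and let $\alpha\in(0,\pi)$ be the angle between $c$ and $c'$. For $|u|<1$ put $R=\sqrt{1-u^2}$. Conditionally on $x\cdot c=u$, the variable $x\cdot c'$ has the law of $u\cos\alpha+RZ\sin\alpha$, where $Z$ is a coordinate of a uniform point on the unit sphere of $\RR^d$. Therefore
\begin{equation}\label{eqrho}
\rho(\omega,\omega')=\int_{-1}^1\frac1\delta\,\psi\Bigl(\frac{u-t}\delta\Bigr)F(u,t')\,du,
\end{equation}
where
\[
F(u,t')=\gamma R^{d-2}\,\EE\,\psi\Bigl(\frac{u\cos\alpha+RZ\sin\alpha-t'}{\delta}\Bigr).
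\]
The variable $Z$ has the arcsine law if $d=2$, and a bounded density if $d\geq3$. In both cases $\PP(Z\in I)\ll|I|^{1/2}$ for every interval $I$. It follows that
\[
F(u,t')\ll\Bigl(\frac{\delta}{R\sin\alpha}\Bigr)^{1/2},\qquad
\int_\RR F(u,t')\,dt'=\gamma R^{d-2}\delta.
\]
Applying Jensen's inequality to \eqref{eqrho}, we obtain
\begin{align*}
\iint\rho^{2d}\,dt\,dt'
&\leq\int_{-1}^1\int_\RR F(u,t')^{2d}\,dt'\,du\\
&\ll\delta\int_{-1}^1R^{d-2}\Bigl(\frac{\delta}{R\sin\alpha}\Bigr)^{d-\frac12}du
\ll\delta^{d+\frac12}(\sin\alpha)^{\frac12-d},
\end{align*}
since $\int_{-1}^1(1-u^2)^{-3/4}\,du$ converges. Under $\s\otimes\s$, the angle $\alpha$ has a density proportional to $(\sin\alpha)^{d-1}$. As $(\sin\alpha)^{-1/2}$ is integrable on $(0,\pi)$, the lemma follows.
\end{proof}

Let $W$ be the isonormal Gaussian process on the real space $L^2(\s)$, so that $\EE\,W(f)W(g)=\int fg\,d\s$. The field
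\[
X_\omega=\delta^{-1/2}W(\psi_\omega)\qquad(\omega\in\Omega)
\]
has covariance $\rho$. We take a continuous version, which exists because $\rho$ is smooth.

\begin{lemma}\label{lemTilt}
If $\delta$ is sufficiently small, then there exists a continuous random field $(Y_\omega)_{\omega\in\Omega}$, defined on the same probability space, such that
\begin{gather}
\EE|Y_\omega|\ll(\log(1/\delta))^{-1/2}\qquad(\omega\in\Omega),\label{eqY1}\\
\int_\Omega\int_\Omega\bigl|\EE(X_\omega-Y_\omega)(X_{\omega'}-Y_{\omega'})\bigr|\,d\omega\,d\omega'\ll\delta^{d+\frac14}.\label{eqY2}
\end{gather}
\end{lemma}

\begin{proof}
By the invertibility of the Vandermonde matrix, there are real numbers $b_0,\dots,b_{2d}$ such that the sums $m_n=\sum_{j=0}^{2d}b_jj^n$ satisfy
\[
m_1=1,\qquad m_n=0\quad(0\leq n\leq2d,\ n\neq1).
\]
Here $0^0=1$. Note that $m_n\ll(2d)^n$ for all $n$. Put $C_1=4d^2C_0$, and define $\lambda>0$ by $e^{C_1\lambda^2}=\delta^{-1/4}$. We assume that $\delta$ is so small that $\lambda\geq1$. Let
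\[
Y_\omega=\frac1\lambda\sum_{j=0}^{2d}b_j\exp\Bigl(j\lambda X_\omega-\frac12j^2\lambda^2\rho(\omega,\omega)\Bigr).
\]
Each exponential is positive and has mean $1$. This gives \eqref{eqY1}.

Write $\rho=\rho(\omega,\omega')$. From the Gaussian moment generating function we find that $\EE\,Y_\omega X_{\omega'}=m_1\rho=\rho$, and that
\[
\EE\,Y_\omega Y_{\omega'}=\frac1{\lambda^2}\sum_{i,j}b_ib_je^{ij\lambda^2\rho}
=\rho+\frac1{\lambda^2}\sum_{n>2d}\frac{m_n^2\lambda^{2n}\rho^n}{n!}.
\]
Consequently,
\[
0\leq\EE(X_\omega-Y_\omega)(X_{\omega'}-Y_{\omega'})
=\frac1{\lambda^2}\sum_{n>2d}\frac{m_n^2\lambda^{2n}\rho^n}{n!}
\ll\rho^{2d}e^{C_1\lambda^2}=\rho^{2d}\delta^{-1/4}.
\]
Now \eqref{eqY2} follows from Lemma \ref{lemOverlap}.
\end{proof}

\subsection{\textbf{Proof of Proposition \ref{propKey}}}
\begin{proof}
Let $\nu$ be one of $\nu_1,\dots,\nu_M$. By Lemma \ref{lemRadon}, we have
\[
K\nu=\frac1\delta\int_\Omega\nu((\varphi*\psi)_\omega)\,\psi_\omega\,d\omega
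\]
in $L^2(\s)$. Hence, almost surely,
\begin{align}\label{eqSplit}
\delta^{1/2}W(K\nu)
&=\int_\Omega\nu((\varphi*\psi)_\omega)Y_\omega\,d\omega
+\int_\Omega\nu((\varphi*\psi)_\omega)(X_\omega-Y_\omega)\,d\omega\\
&=:I_1(\nu)+I_2(\nu).\notag
\end{align}
By \eqref{eqBV}, we have $I_1(\nu)\ll\Delta\int_\Omega|Y_\omega|\,d\omega$. This bound does not depend on $\nu$, so that \eqref{eqY1} gives
\begin{equation}\label{eqI1}
\EE\max_i|I_1(\nu_i)|\ll\Delta(\log(1/\delta))^{-1/2}.
\end{equation}

To estimate $I_2$, we define two functions on $\RR^{d+1}$ by
\[
u_\nu(z)=\delta^{-d-1}\int_Sh\Bigl(\frac{z-x}\delta\Bigr)d\nu(x),\qquad
\mathcal E(z)=\int_\Omega\varphi_\omega(z)(X_\omega-Y_\omega)\,d\omega.
\]
The first is supported in the shell $\Sigma=\{z\mid1-\delta\leq|z|\leq1+\delta\}$. The second does not depend on $\nu$. By the definition of $\psi$, we have $\int u_\nu\varphi_\omega\,dz=\nu((\varphi*\psi)_\omega)$. Therefore
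\[
I_2(\nu)=\int_\Sigma u_\nu(z)\mathcal E(z)\,dz.
\]
The first formula of Lemma \ref{lemRadon} and \eqref{eqBV} yield
\begin{align*}
\int_\Sigma u_\nu^2\,dz
&=\delta^{-d-1}\iint(h*h)\Bigl(\frac{x-y}\delta\Bigr)d\nu(x)\,d\nu(y)\\
&=\delta^{-d-2}\int_\Omega\nu(\varphi_\omega)\nu(\psi_\omega)\,d\omega
\ll\delta^{-d-2}\Delta^2.
\end{align*}
Since $\varphi\in L^2(\RR)$, the integral of $\varphi_\omega^2$ over each sphere $|z|=\mathrm{const}$ in $\Sigma$ is $\ll\delta$. Thus $\int_\Sigma\varphi_\omega^2\,dz\ll\delta^2$, and so $\int_\Sigma|\varphi_\omega\varphi_{\omega'}|\,dz\ll\delta^2$. Expanding the square and using \eqref{eqY2}, we obtain
\[
\EE\int_\Sigma\mathcal E^2\,dz\ll\delta^{d+2+\frac14}.
\]
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eqI2}
\EE\max_i|I_2(\nu_i)|\ll\Delta\,\delta^{1/8}.
\end{equation}

From \eqref{eqSplit}, \eqref{eqI1}, and \eqref{eqI2}, we conclude that
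\[
\EE\max_iW(K\nu_i)\ll\frac{\Delta}{\sqrt{\delta\log(1/\delta)}}.
\]
Sudakov's inequality \cite[Theorem 3.18]{LT} states that centered jointly Gaussian variables $Z_1,\dots,Z_M$ with $\EE(Z_i-Z_j)^2\geq r^2$ for $i\neq j$ satisfy $r\sqrt{\log M}\ll\EE\max_iZ_i$. We apply it to $Z_i=W(K\nu_i)$, and the proposition follows.
\end{proof}

We shall use the proposition in the following form.

\begin{corollary}\label{corNet}
Let $0<\delta\leq\delta_0$ and $\Delta,r>0$. There exist $\by_1,\dots,\by_M\in S^N$ with
\[
\log M\ll\frac{\Delta^2}{r^2\,\delta\log(1/\delta)}
\]
such that every $\bx\in S^N$ with $D(\bx)\leq\Delta$ satisfies $\|K\mu_\bx-K\mu_{\by_j}\|_2<r$ for some $j$.
\end{corollary}

\begin{proof}
We may assume that the set $\{D\leq\Delta\}$ is not empty. Take in it a maximal family for which the functions $K\mu_{\by_j}$ have mutual distances at least $r$. Then apply Proposition \ref{propKey} to $\nu_j=\mu_{\by_j}-N\s$.
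\end{proof}

\section{\textbf{Configurations below Beck's bound: Proof of Theorem \ref{thm1}}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
\[
\eta=\theta^{\frac{2d}{d+1}},\qquad\delta=(\eta/N)^{1/d}.
\]
We have to prove the bound $(C\eta^{1/2})^N$. By enlarging $C$, we may assume that $\eta$ is less than a small constant. In particular, $\delta\leq\delta_0$. Note also that $\log(1/\delta)\geq d^{-1}\log N$.

Apply Corollary \ref{corNet} with $\Delta=\theta B_N$ and $r^2=N\kappa/2$, where $\kappa$ is given by \eqref{eqk}. We have
\[
\log M\ll\frac{\theta^2N^{1-1/d}}{N\delta^{d+1}}=\theta^2\eta^{-1-1/d}N=N.
\]
Fix $j$, and let $U\subset S$ be the set of points at distance at most $6\delta$ from some point of $\by_j$. Then $\s(U)\leq C_2N\delta^d=C_2\eta$, and we may assume that $C_2\eta\leq1$.

Suppose that $\|K\mu_\bx-K\mu_{\by_j}\|_2<r$, and let $I=\{i\mid x_i\notin U\}$. On the union of the supports of the functions $k_{x_i}$ with $i\in I$, the function $K\mu_{\by_j}$ vanishes. Moreover, $(K\mu_\bx)^2\geq\sum_{i\in I}k_{x_i}^2$, because $k\geq0$. Hence
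\[
|I|\,\kappa\leq\|K\mu_\bx-K\mu_{\by_j}\|_2^2<N\kappa/2.
\]
Thus more than $N/2$ of the points $x_i$ lie in $U$. This event has probability at most $2^N(C_2\eta)^{N/2}$. Summing over $j$, we obtain
\[
\PP_N(D\leq\theta B_N)\leq M\,2^N(C_2\eta)^{N/2}\leq(C\eta^{1/2})^N,
\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume that $C\geq1$ in Theorem \ref{thm1}. Define $\theta$ by $C\theta^{d/(d+1)}=e^{-H-1}$. Then the probability that $D(\bx)\leq\theta B_N$ is at most $e^{HN}e^{-(H+1)N}=e^{-N}$. It remains to bound the three densities.

In case (a), the density takes only the values $0$ and $N^N/N!\leq e^N$.

In case (b), let $\Pi$ be the kernel with respect to $\s$, so that $\Pi(x,x)=N$. The density is $\det(\Pi(x_i,x_j))/N!$. It is at most $N^N/N!$ by Hadamard's inequality for positive semidefinite matrices.

In case (c), let $f$ be the density of the spherical ensemble. It is proportional to $\prod_{i<j}|x_i-x_j|^2$ (see \cite{AZ}), and $f\leq e^N$ by (b). The density of the gas is $f^{\beta/2}/\int f^{\beta/2}\,d\PP_N$. If $\beta\geq2$, the denominator is at least $1$ by Jensen's inequality. If $\beta<2$, it is at least $e^{-N(1-\beta/2)}\int f\,d\PP_N=e^{-N(1-\beta/2)}$. The density is therefore at most $e^{\beta N/2}$ or $e^N$, respectively.
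\end{proof}

\section{\textbf{An anti-concentration estimate}}\label{sec4}

In the previous section, $\delta$ was smaller than the mean spacing of the points. For Theorem \ref{thm2} we need the opposite case.

\begin{proposition}\label{propAC}
There exist positive constants $\delta_1,c_1,c_2$ such that, if $0<\delta\leq\delta_1$ and $\eta:=N\delta^d\geq1$, then for every $g\in L^2(\s)$ we have
\[
\PP_N\bigl(\|K\mu_\bx-g\|_2^2\leq c_1\eta\bigr)\ll\exp(-c_2\delta^{-d}).
\]
\end{proposition}

\begin{proof}
If $\delta_1$ is small, we can choose $m\asymp\delta^{-d}$ points $z_j\in S$ at mutual distances greater than $8\delta$, such that the set $U=\bigcup_j\{x\in S\mid|x-z_j|\leq4\delta\}$ has measure at most $1/2$. Let $U_j=\{x\in S\mid|x-z_j|\leq\delta\}$, and put
\[
f_j(x)=\frac1{\s(U_j)}\int_{U_j}k_x\,d\s,\qquad
g_j=\frac1{\s(U_j)}\int_{U_j}g\,d\s,\qquad
V_j=\mu_\bx(f_j).
\]
The functions $f_j$ have disjoint supports, contained in $U$ and of measure $\ll\delta^d$. Moreover, $0\leq f_j\ll1$, and $\int f_j\,d\s\asymp\delta^d$ by \eqref{eqk}. Hence $\int f_j^2\,d\s\asymp\delta^d$. Since $V_j$ is the mean of $K\mu_\bx$ over $U_j$, the Cauchy--Schwarz inequality gives
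\begin{equation}\label{eqAC}
\sum_{j=1}^m(V_j-g_j)^2\ll m\,\|K\mu_\bx-g\|_2^2.
\end{equation}

We first replace $\mu_\bx$ by a Poisson process with intensity $N\s$. The variables $V_j$ are then independent. Each has variance $s_j^2=N\int f_j^2\,d\s\asymp\eta$ and fourth cumulant $N\int f_j^4\,d\s\ll\eta$. Let $V_j'$ be an independent copy of $V_j$. Since $\eta\geq1$, we have
\[
\EE(V_j-V_j')^2=2s_j^2,\qquad\EE(V_j-V_j')^4\ll s_j^4.
\]
The Paley--Zygmund inequality gives $\PP(|V_j-V_j'|>s_j)\gg1$. By the triangle inequality, $\PP(|V_j-g_j|>s_j/2)\gg1$, uniformly in $g_j$. Thus
\[
\EE\exp\bigl(-(V_j-g_j)^2/\eta\bigr)\leq e^{-2c_3}
\]
with a constant $c_3>0$. By independence and Markov's inequality, the event
\[
\mathcal A=\Bigl\{\sum_{j=1}^m(V_j-g_j)^2\leq c_3m\eta\Bigr\}
\]
has probability at most $e^{-c_3m}$ for the Poisson process.

We recover $\PP_N$ by conditioning the Poisson process to have $N$ points, an event of probability $\asymp N^{-1/2}$. The event $\mathcal A$ depends only on the points in $U$. The number of points outside $U$ is independent of these, and it is a Poisson variable with mean at least $N/2$. It therefore takes each value with probability $\ll N^{-1/2}$. Hence $\PP_N(\mathcal A)\ll e^{-c_3m}$. By \eqref{eqAC}, the event in the proposition is contained in $\mathcal A$ if $c_1$ is small enough.
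\end{proof}

\section{\textbf{A conditioned sampling scheme}}\label{sec5}

The aim of this section is the following lower bound.

\begin{proposition}\label{propLow}
There exists a constant $C_3$ such that, for every integer $J\geq1$ with $2^J\leq N$,
\[
\PP_N\Bigl(D\leq C_3\sqrt{NJ2^{-J/d}}\Bigr)\geq\exp(-C_32^J).
\]
\end{proposition}

\subsection{\textbf{Preliminaries for Proposition \ref{propLow}}}
Radial projection from the boundary of $[-1,1]^{d+1}$ divides $S$ into $2d+2$ congruent pieces. On each closed face, the pull-back of $\s$ has a smooth positive density. Inverting its successive conditional distribution functions gives a $C^1$ map from a closed box onto the face, which carries the normalized Lebesgue measure to the normalized pull-back. We cut $[0,1)^d$ into $2d+2$ equal slabs and use one such map on each. This yields a map
\[
\Phi:[0,1)^d\to S
\]
which is Lipschitz on each slab and carries the Lebesgue measure to $\s$.

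Bisect $[0,1)^d$ repeatedly, using the coordinate directions in cyclic order. At level $j$ there are $2^j$ cells, of volume $2^{-j}$ and diameter $\ll2^{-j/d}$. We denote the two halves of a cell $v$ by $v^+$ and $v^-$. We say that a cap $C$ \emph{cuts} $v$ if $v$ meets both $\Phi^{-1}(C)$ and its complement.

\begin{lemma}\label{lemCut}
A cap cuts $\ll2^{j(1-1/d)}$ cells of level $j$.
\end{lemma}

\begin{proof}
A cell which meets two slabs lies within distance $\ll2^{-j/d}$ of one of the dividing hyperplanes. A cell which lies in one slab and is cut by $C(c,t)$ is mapped by $\Phi$ into a band of the form $|x\cdot c-t|\ll2^{-j/d}$. Hence the total volume of the cut cells is $\ll2^{-j/d}$.
\end{proof}

We also need two standard facts; see \cite{D} and \cite[Chapters 11 and 14]{LT}. First, the caps form a Vapnik--Chervonenkis class. Consequently, for any probability measure $P$ on $S$ and $0<s\leq1$, their indicator functions can be covered by $(2/s)^{O(1)}$ balls of radius $s$ in $L^2(P)$. Second, let $\mathcal W\subset\RR^N$ be a finite set which contains $0$ and lies in the ball $|w|\leq L$, and let $\mathcal N(s)$ be the number of Euclidean balls of radius $s$ needed to cover it. Then Dudley's inequality for independent random signs $\epsilon_i$ states that
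\begin{equation}\label{eqDudley}
\EE\max_{w\in\mathcal W}\Bigl|\sum_{i=1}^N\epsilon_iw_i\Bigr|\ll\int_0^L\sqrt{\log(2\mathcal N(s))}\,ds.
\end{equation}

\subsection{\textbf{Proof of Proposition \ref{propLow}}}
\begin{proof}
Let $P$ be the law of $N$ independent uniform points $y_i\in[0,1)^d$, and put $x_i=\Phi(y_i)$. Then $\bx$ has the law $\PP_N$. Let $n_v$ be the number of points $y_i$ in the cell $v$, and put
\[
\xi_v=n_{v^+}-n_{v^-},\qquad\eta=N2^{-J}\geq1,\qquad\Gamma=N2^{-J/d}.
\]
Under $P$, given the level $j$ cells of all the points, the variables $\xi_v$ of level $j$ are independent sums of $n_v$ random signs. Let $q(n)$ be the probability that a sum of $n$ random signs has modulus at most $\sqrt\eta$. Then
\[
\frac{dQ}{dP}=\prod_{\mathrm{level}(v)<J}\frac{\mathbf 1_{\{|\xi_v|\leq\sqrt\eta\}}}{q(n_v)}
\]
defines a probability measure $Q$. It has the following two properties. If the cells of level less than $J$ are listed by increasing level, then each $\xi_v$ is symmetric conditionally on the preceding ones. Given the level $J$ cells of all the points, the points are independent and uniform in their cells.

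By induction on $j$, every cell of level $j\leq J$ satisfies $|n_v-N2^{-j}|\leq\sqrt\eta$ almost surely under $Q$. In particular, $n_v\leq2N2^{-j}$. Since $\eta\geq1$, we have $q(n)\gg\min\{1,\sqrt{\eta/n}\}$, and so $q(n_v)\gg2^{-(J-j)/2}$. It follows that
\begin{equation}\label{eqDens}
\frac{dQ}{dP}\leq\exp\Bigl(O\Bigl(\sum_{j<J}2^j(J-j)\Bigr)\Bigr)=\exp(O(2^J)).
\end{equation}

We next show that $\EE_QD\ll\sqrt{\Gamma J}$. For a cap $C$, let $p_v(C)$ be the proportion of the volume of $v$ which lies in $\Phi^{-1}(C)$. Let $v(i)$ be the cell of level $J$ containing $y_i$. By telescoping, we have $\mu_\bx(C)-N\s(C)=T_1(C)+T_2(C)$, where
\begin{align*}
T_1(C)&=\frac12\sum_{\mathrm{level}(v)<J}\xi_v\bigl(p_{v^+}(C)-p_{v^-}(C)\bigr),\\
T_2(C)&=\sum_{i=1}^N\bigl(\mathbf 1_C(x_i)-p_{v(i)}(C)\bigr).
\end{align*}

Only the cells cut by $C$ contribute to $T_1(C)$. By Lemma \ref{lemCut} and $d\geq2$, there are $\ll2^{J(1-1/d)}=\Gamma/\eta$ of them. Hence Azuma's inequality gives
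\[
Q(|T_1(C)|>s)\leq2\exp(-c_4s^2/\Gamma)\qquad(s>0)
\]
with a constant $c_4>0$. The symmetric difference of $C(c,t)$ and $C(c',t')$ has measure $\ll|c-c'|+|t-t'|$. There is therefore a family of $e^{O(J)}$ caps which contains, for every cap $C$, a cap $C'$ with $\s(C\triangle C')\leq2^{-J}$. For such a pair,
\[
|T_1(C)-T_1(C')|\leq\frac{\sqrt\eta}2\sum_{j=1}^J2^j\,\s(C\triangle C')\leq\sqrt\eta\leq\sqrt\Gamma.
\]
A union bound over the family now yields $\EE_Q\sup_C|T_1(C)|\ll\sqrt{\Gamma J}$.

For $T_2$, we condition on the cells $v(i)$. Let $y_i'$ be an independent uniform point of $v(i)$, and put $x_i'=\Phi(y_i')$. By symmetrization,
\[
\EE_Q\sup_C|T_2(C)|\leq\EE\sup_C\Bigl|\sum_{i=1}^N\epsilon_iw_i(C)\Bigr|,\qquad
w_i(C)=\mathbf 1_C(x_i)-\mathbf 1_C(x_i').
\]
We have $w_i(C)=0$ unless $C$ cuts $v(i)$, and each cell of level $J$ contains at most $2\eta$ of the points $y_i$. Hence $|w(C)|^2\ll\Gamma$ by Lemma \ref{lemCut}. Applying the covering bound to the empirical measure of the $2N$ points $x_i,x_i'$, we see that the set of vectors $w(C)$ satisfies $\mathcal N(s)\leq(2\sqrt N/s)^{O(1)}$ for $0<s\leq\sqrt N$. Thus \eqref{eqDudley} gives
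\[
\EE_Q\sup_C|T_2(C)|\ll\sqrt{\Gamma\log(2N/\Gamma)}\ll\sqrt{\Gamma J}.
\]

We have proved that $\EE_QD\ll\sqrt{\Gamma J}$. By Markov's inequality, $Q(D\leq C_3\sqrt{\Gamma J})\geq1/2$ if $C_3$ is large. Together with \eqref{eqDens}, this proves the proposition.
\end{proof}

\section{\textbf{Small deviations: Proof of Theorem \ref{thm2}}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\Lambda=\e^{-2}\log(1/\e)$. We choose large constants $A_1,A_2\geq1$ first, and then $A$ and $\e_0$. If $A\geq2$, the hypothesis $\e\geq AN^{-1/(2d)}\sqrt{\log N}$ implies $\log(1/\e)\leq\log N$. Hence
\begin{equation}\label{eqRange}
\Lambda\leq A^{-2}N^{1/d}.
\end{equation}

We begin with the upper bound for the probability. Let $\delta=A_1/\Lambda$. Then $N\delta^d\geq1$ by \eqref{eqRange}. If $\e_0$ is small, we also have $\del\leq\min\{\e,\delta_0,\delta_1\}$. Apply Corollary \ref{corNet} with $\Delta=\e\sqrt N$ and $r^2=c_1N\delta^d$. This gives
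\[
\log M\ll\frac{\e^2}{\delta^{d+1}\log(1/\e)}=\frac{\delta^{-d}}{A_1},
\]
with an implicit constant independent of $A_1$. We fix $A_1$ so large that $\log M\leq c_2\delta^{-d}/2$. Proposition \ref{propAC}, applied to each function $g=K\mu_{\by_j}$, now yields
\[
\PP_N(D\leq\e\sqrt N)\ll\exp(-c_2\delta^{-d}/2).
\]
For small $\e_0$, we conclude that $-\log\PP_N(D\leq\e\sqrt N)\gg\Lambda^d$.

For the lower bound, let $J$ be the largest integer with $2^J\leq(A_2\Lambda)^d$. If $A^2\geq A_2$, then $2^J\leq N$ by \eqref{eqRange}. If $\e_0$ is small in terms of $A_2$, then $2\leq A_2\Lambda\leq\e^{-3}$, so that $1\leq J\leq5d\log(1/\e)$. Therefore
\[
J2^{-J/d}\leq\frac{10d\log(1/\e)}{A_2\Lambda}=\frac{10d}{A_2}\,\e^2.
\]
We take $A_2\geq10dC_3^2$. Then Proposition \ref{propLow} gives
\[
\PP_N(D\leq\e\sqrt N)\geq\exp\bigl(-C_3(A_2\Lambda)^d\bigr),
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
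Put $G^*=\sup_C|G(C)|$. By Dudley's central limit theorem for Vapnik--Chervonenkis classes \cite{D}, the law of $D/\sqrt N$ under $\PP_N$ converges weakly to that of $G^*$. Hence
\[
\limsup_{N\to\infty}\PP_N(D\leq\e\sqrt N)\leq\PP(G^*\leq\e)\leq\liminf_{N\to\infty}\PP_N(D\leq2\e\sqrt N).
\]
For fixed $\e\leq\e_0/2$ and large $N$, Theorem \ref{thm2} applies to both sides.
\end{proof}

\end{document}
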